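\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\begin{frontmatter}

\title{Convergent perturbation theory \break of self-similarly distributed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mellin generating functional of a lattice field with the Tsallis weight,
$q<1$, is studied in the presence of a quartic interaction. An exact duality
replaces the interaction by an auxiliary field that is again Tsallis
distributed. The radius of convergence of the perturbation series is shown to
equal $1-q$ times the instanton action. For a wide class of propagators, which
includes the massless one in four dimensions, the functional is controlled in
the whole cut plane of the coupling, uniformly in the number of sites. As a
result, a conformal rearrangement of the series converges geometrically at
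every positive coupling, with constants independent of the volume. The
thermodynamic limit is found in closed form, with finite-size corrections to
all orders. Jackson correlators of every order are obtained for massive fields.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{Sec.1}

Calculations in a statistical field theory rest on the expansion of a
generating functional in the anharmonic part of the action. For the Gibbs
weight, this expansion is known to diverge \cite{Zinn}. To describe
self-similar systems, Olemskoi and Shuda \cite{OS} replaced the Gibbs weight by
the Tsallis exponential \cite{T}, the Laplace transform by the Mellin one, and
the ordinary derivative by the Jackson one. They evaluated the functional for a
harmonic action in a mean field approximation, and wrote the interaction as a
symbolic deformed product. The scheme was later carried over to other calculi
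\cite{OBS} and to the dynamics of nonadditive systems \cite{OYB}.

Little is under control beyond the harmonic action. Perturbation theory with
the Tsallis weight has been worked out at low orders in the interaction or in
$q-1$ \cite{LMM,KN}. The renormalization group treatment \cite{Car} deforms the
interaction factor only, and so concerns a different functional. For the Gibbs
weight, convergent expansions are available on a fixed lattice \cite{Meu,IS}
or, uniformly in the volume, at weak coupling \cite{MR}. To our knowledge, no
estimate uniform in the volume is known for the interacting functional of Ref.
\cite{OS}. The difficulty is that the Tsallis weight couples all sites, even
when the action does not.

This Letter gives such estimates at any coupling and uses them to solve the
interacting model in the thermodynamic limit. Section \ref{Sec.2} fixes the
model and lists the standard facts we use. In Section \ref{Sec.3} we find the
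exact radius of convergence and the dual form of the generating functional.
Section \ref{Sec.4} contains the central estimate, which makes the perturbation
theory convergent uniformly in the volume. The thermodynamic limit and its
corrections are found in Section \ref{Sec.5}, and the deformed correlators in
Section \ref{Sec.6}. Section \ref{Sec.7} summarizes the results and their
limitations.

\section{Preliminaries}\label{Sec.2}

We fix $q<1$ and put $a\equiv1/(1-q)$, so that $\exp_q(-S)=[1-S/a]_+^a$. On a
lattice of $N$ sites, the action is
\begin{equation}\label{S}
S=S_0+gV,\qquad S_0=\tfrac12\,\phi\cdot C^{-1}\phi,\qquad V=\sum_i\phi_i^4,
\end{equation}
where the propagator $C$ is any real positive definite matrix. For $g\geq0$,
the generating functional is
\begin{equation}\label{Z}
\mathcal{Z}(g,J):=2^{-N}\int_{\mathbb{R}^N}\exp_q(-S)\,W\,{\rm d}\phi,\qquad
W\equiv\prod_i|\phi_i|^{J_i-1}.
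\end{equation}
At $C=\Delta^2\mathbf{1}$ this is the Mellin transform of Ref. \cite{OS}.
Correlators are generated by the Jackson derivative, which acts on each source
as
\begin{equation}\label{Jack}
\left.\big(J\mathcal{D}_J^\lambda\big)^nf(J)\right|_{J=1}
=(\lambda-1)^{-n}\sum_{r=0}^n(-1)^{n-r}\binom nr f(\lambda^r).
\end{equation}
As in Ref. \cite{OS}, we take $\lambda>1$. Only sources $J_i\geq1$ are then
needed, and this is assumed throughout. We denote
\begin{equation}\label{kmc}
k\equiv\frac12\sum_i(J_i-1),\quad m\equiv\frac N2+k,\quad c\equiv m+a+1,\quad
c_0\equiv c-k.
\end{equation}

Brackets $\av{\cdot}$ mean the Gaussian average with covariance $C$, and
$\av{f}_J:=\av{Wf}/\av{W}$. The weight $W$ is homogeneous of degree $2k$.
Therefore, under $\av{\cdot}_J$, the action $S_0$ has the gamma distribution
with shape $m$ and is independent of the direction of $\phi$. If $f$ is
homogeneous of degree $2r\geq0$ and $b>-1$, radial integration gives
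\begin{equation}\label{rad}
\int\Big[1-\frac{S_0}a\Big]_+^bfW\,{\rm d}\phi
=\frac{a^{m+r}\,\Gamma(b+1)}{\Gamma(m+r+b+1)}\int{\rm e}^{-S_0}fW\,{\rm d}\phi .
\end{equation}
This is a form of the Hilhorst--Prato relation between Tsallis and Gibbs
integrals \cite{Pr}.

With $(c)_n\equiv\Gamma(c+n)/\Gamma(c)$, we need the entire function
\begin{equation}\label{Psi}
\Psi_c(x):=\sum_{n=0}^\infty\frac{x^n}{n!\,(c)_n},\qquad
\Psi_c^{(j)}=\frac{\Psi_{c+j}}{(c)_j},\qquad|\Psi_c(x)|\leq{\rm e}^{|x|/c}.
\end{equation}
The Poisson integral for the Bessel function shows that $|\Psi_c(-x)|\leq1$ for
$x\geq0$ and $c>1/2$ \cite{DLMF}. With $t=n(n-1)/2c$, one has
$1-t\leq c^n/(c)_n\leq1-t+t^2$. Hence, for bounded complex $y$,
\begin{equation}\label{Psi2}
\Psi_c(-cy)={\rm e}^{-y}\Big[1-\frac{y^2}{2c}+O(c^{-2})\Big].
\end{equation}

Three standard inequalities will be used. A polynomial $f$ of degree at most
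four in Gaussian variables obeys the hypercontractive bound \cite{Jan}
\begin{equation}\label{hyp}
\av{|f|^r}^{1/r}\leq(r-1)^2\av{f^2}^{1/2},\qquad r\geq2.
\end{equation}
The Gaussian Poincar\'e inequality bounds the variance of a smooth function of
independent standard variables by the mean square of its gradient. Finally, let
$D'$ be a bounded domain containing a segment and a compact set $K$. By the
two-constants theorem \cite{Ran}, there is $\theta>0$ such that a holomorphic
function bounded by $M$ in $D'$, and by $M'\leq M$ on the segment, is bounded
by $M^{1-\theta}M'^{\,\theta}$ on $K$.

\section{Generating functional}\label{Sec.3}

At $g=0$, the identity (\ref{rad}) gives
\begin{equation}\label{free}
\frac{\mathcal{Z}(0,J)}{\mathcal{Z}(0,1)}=a^k\,\frac{\Gamma(c_0)}{\Gamma(c)}\av{W}.
\end{equation}
For $C=\Delta^2\mathbf{1}$, it gives the functional itself:
\begin{equation}\label{free2}
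\mathcal{Z}(0,J)=\frac{a^m\Gamma(a+1)}{\Gamma(c)}
\prod_i\frac12\big(2\Delta^2\big)^{J_i/2}\,\Gamma\Big(\frac{J_i}2\Big).
\end{equation}
At $N=1$ this is the site function of Ref. \cite{OS}. However, it is not the
deformed product of site functions used there. As $N\to\infty$, the deformed
product of $N$ equal factors either vanishes identically, stays equal to one,
or grows. By contrast, $\mathcal{Z}(0,1)$ is positive and tends to zero. We
therefore avoid deformed products and study the ratio
\begin{equation}\label{R}
R(g,J):=\mathcal{Z}(g,J)/\mathcal{Z}(0,J)
\end{equation}
directly. Its natural scale of coupling is
\begin{equation}\label{gc}
g_c:=\frac{1-q}{4v},\qquad v:=\max_{\phi\neq0}\frac{V}{S_0^2}.
\end{equation}
A nonzero critical point of $S_0-V$ has $S_0=2V$, so its action is $S_0^2/4V$.
A suitably scaled maximizer in (\ref{gc}) is such a point. Thus $1/4v$ is the
least instanton action. The inequality $V\leq|\phi|^4\leq4\|C\|^2S_0^2$ gives
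$g_c\geq(1-q)/(16\|C\|^2)$, with equality at $C=\Delta^2\mathbf{1}$.

Along a ray, put $S_0=ar$. Then $S/a=r+xr^2$, where $x=agV/S_0^2$ depends on
the direction only. Hence $R=\av{F(x)}_J$, with
\begin{equation}\label{F}
\begin{split}
F(x)&=\frac1{{\rm B}(m,a+1)}\int_0^1\big[1-r-xr^2\big]_+^a\,r^{m-1}{\rm d}r\\
&=\frac1{{\rm B}(m+1,a)}\int_0^1t^m(1-t)^{a-1}\rho(xt)^m\,{\rm d}t,\qquad
\rho(y)\equiv\frac2{1+\sqrt{1+4y}}.
\end{split}
\end{equation}
The second line follows from the substitution $t=r+xr^2$, that is,
$r=t\rho(xt)$, and an integration by parts. The function $\rho^m$ is
holomorphic off the ray $(-\infty,-1/4]$, while $0\leq aV/S_0^2\leq1/4g_c$.
Therefore, $R$ continues holomorphically to
$\mathbb{C}\setminus(-\infty,-g_c]$.

Now we insert the expansion \cite[Eq. 15.4.17]{DLMF}
\[
\rho(y)^m=\sum_{n=0}^\infty\frac{(m)_{2n}}{n!\,(m+1)_n}(-y)^n,\qquad|y|<\frac14 .
\]
The average of $t^n$ in (\ref{F}) is $(m+1)_n/(c)_n$, and
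$\av{V^n}_J=(m)_{2n}\av{(V/S_0^2)^n}_J$. As a result,
\begin{equation}\label{ser}
R(g,J)=\sum_{n=0}^\infty\frac{\av{V^n}_J}{n!\,(c)_n}(-ag)^n .
\end{equation}
The $n$th root of $(m)_{2n}/[n!(c)_n]$ tends to $4$. That of
$\av{(V/S_0^2)^n}_J$ tends to $v$, because the distribution of directions has
full support. Thus, \emph{for all $N$, $C$ and $J$, the perturbation series
(\ref{ser}) has radius of convergence exactly $g_c$.}

Convergence is special to $q<1$. At $q=1$ the coefficients $\av{V^n}_J/n!$ grow
factorially. At $q>1$ the integral for the $n$th coefficient diverges once
$n+m\geq1/(q-1)$. The series (\ref{ser}) is a Borel--Leroy transform of the
Gibbs series, so the instanton enters (\ref{gc}) by the mechanism of Lipatov
and Spencer \cite{Lip,Sp}. Sharp constraints on the action were also studied in
microcanonical quantization \cite{Iw}.

The form (\ref{F}) is of little use at large $N$, since $|\rho|^m$ can be
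exponentially large for complex $g$. To obtain a better one, we introduce a
field $\chi$ in the unit ball of $\mathbb{R}^N$ with probability density
proportional to $(1-|\chi|^2)^{a+k}$. Its average is denoted by $\mathsf{E}$.
One component has density proportional to $(1-\chi_1^2)^{c-3/2}$. So, for any
real vector $u$, the odd moments of $\chi\cdot u$ vanish and
\begin{equation}\label{chi}
\mathsf{E}(\chi\cdot u)^{2n}=\frac{(1/2)_n}{(c)_n}|u|^{2n},\qquad
\mathsf{E}\,{\rm e}^{2{\rm i}\chi\cdot u}=\Psi_c(-|u|^2).
\end{equation}
Write $\phi=C^{1/2}\xi$, so that $S_0=|\xi|^2/2$, and define
\begin{equation}\label{H}
H:=4\sqrt a\;C^{1/2}\hat\chi\,C^{1/2},\qquad\hat\chi\equiv{\rm diag}(\chi_i).
\end{equation}
By the Schwarz inequality,
\[
\tfrac12|\xi\cdot H\xi|=2\sqrt a\,\Big|\sum_i\chi_i\phi_i^2\Big|
\leq2\sqrt{aV}\leq g_c^{-1/2}S_0 .
\]
Thus $\|H\|\leq g_c^{-1/2}$, and the function
$\mathsf{E}\av{\exp({\rm i}z\,\xi\cdot H\xi/2)}_J$ is holomorphic in the strip
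$|{\rm Im}\,z|<g_c^{1/2}$. According to (\ref{chi}), its Taylor series is
(\ref{ser}) with $g=z^2$. It therefore equals $R(z^2,J)$ in the whole strip.

Taking the $\chi$ average first, we find
\begin{equation}\label{Bes}
R(g,J)=\av{\Psi_c(-agV)}_J\qquad\text{for all }g\geq0 .
\end{equation}
Taking the average over $S_0$ first, we find
\begin{equation}\label{dual}
R(z^2,J)=\mathsf{E}\,\Phi(z,\chi),\qquad
\Phi(z,\chi):=\av{\Big(1-{\rm i}z\,\frac{\xi\cdot H\xi}{|\xi|^2}\Big)^{-m}}_J .
\end{equation}
Both sides are holomorphic for $z^2\notin(-\infty,-g_c]$, so (\ref{dual}) holds
in the whole cut plane. In two cases the field $\phi$ can be integrated out:
\begin{equation}\label{cases}
\Phi=\begin{cases}\det(1-{\rm i}zH)^{-1/2},&J=1,\\[1mm]
\prod_i\big(1-4{\rm i}z\sqrt a\,\Delta^2\chi_i\big)^{-J_i/2},&C=\Delta^2\mathbf{1}.
\end{cases}
\end{equation}
The principal branch is taken for each eigenvalue. In terms of
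$s=\sqrt a\,\chi$, the first case reads
\begin{equation}\label{self}
\frac{\mathcal{Z}(g,1)}{\mathcal{Z}(0,1)}=
\frac{\int\exp_q(-|s|^2)\det\big(1-4{\rm i}\sqrt g\,C\hat s\big)^{-1/2}{\rm d}s}
{\int\exp_q(-|s|^2)\,{\rm d}s}.
\end{equation}
Thus, \emph{the interaction is carried by an auxiliary field with the Tsallis
weight of the same index $q$.} A Mellin source shifts the exponent of this
weight from $a$ to $a+k$. At $q\to1$, Eq. (\ref{self}) becomes the
Hubbard--Stratonovich formula \cite{Hub}.

\section{Perturbation theory}\label{Sec.4}

Let us consider a sequence of lattices with $N\to\infty$. We introduce the
positive definite matrix $P_{ij}:=C_{ij}^2$ and assume that
\begin{equation}\label{cond}
\Tr P=O(N),\qquad\varepsilon:=\|P\|/N\to0 .
\end{equation}
Since $\|P\|\leq\|C\|^2$, this holds with $\varepsilon=O(1/N)$ whenever $\|C\|$
is bounded. Put
\[
g_*:=\inf_Ng_c\geq0,\qquad D:=\mathbb{C}\setminus(-\infty,-g_*].
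\]
The sources lie in a fixed interval $1\leq J_i\leq\bar J$ and are of one of two
types:
\begin{itemize}
\item \emph{local}: $C$ is arbitrary, and $J_i\neq1$ on at most $\ell$ sites,
with $\ell$ fixed;
\item \emph{extended}: $C=\Delta^2\mathbf{1}$, and $J_i\neq1$ on any number of
sites.
\end{itemize}
Local sources generate all correlators, while extended ones include the uniform
source of Ref. \cite{OS}. Constants below do not depend on $N$ or on the choice
of the source within its type. We are going to bound $R$ on an arbitrary
compact set $K\subset D$.

The spectrum of $H$ lies in $I=[-g_*^{-1/2},g_*^{-1/2}]$, where $I=\mathbb{R}$
if $g_*=0$. The number
\[
\beta:=\inf\big\{|1-{\rm i}zh|:\ z^2\in K,\ h\in I\big\}\leq1
\]
is positive. For $g_*>0$ this follows from compactness. For $g_*=0$ the infimum
over $h$ equals $|{\rm Re}\,z|/|z|$. The second derivative of
$\ln|1-{\rm i}zh|$ with respect to $h$ is at most $|z|^2/\beta^2$ in modulus,
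so
\begin{equation}\label{log}
-\ln|1-{\rm i}zh|\leq-h\,{\rm Im}\,z+\frac{|z|^2h^2}{2\beta^2},\qquad h\in I.
\end{equation}
Control of an auxiliary field through such a distance to the spectrum is
borrowed from the loop vertex expansion \cite{MR}.

We begin with a local source. The weight $W$ depends only on the component
$\eta$ of $\xi$ in a subspace $\mathcal{L}$ of dimension at most $\ell$. The
set $1-{\rm i}zI$ is convex, contains $1$, and stays at distance at least
$\beta$ from zero. Hence there is an angle $|\alpha|<\pi/2$ for which the
symmetric matrix $T={\rm e}^{{\rm i}\alpha}(1-{\rm i}zH)$ obeys
${\rm Re}\,T\geq\beta$. Radial integration shows that
\[
|\Phi|=\frac1{\av{W}}\left|\int W{\rm e}^{-\xi\cdot T\xi/2}
\frac{{\rm d}\xi}{(2\pi)^{N/2}}\right| .
\]
Let primes denote compressions of matrices to $\mathcal{L}^\perp$. Integration
over $\mathcal{L}^\perp$ yields
$(\det T')^{-1/2}\exp(-\eta\cdot\Sigma\eta/2)$, where $\Sigma$ is the Schur
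complement of $T'$ in $T$. For real $\eta$, choose a complex vector $\zeta$
whose component in $\mathcal{L}$ is $\eta$ and for which $T\zeta$ has no
component in $\mathcal{L}^\perp$. Then
\[
{\rm Re}\,(\eta\cdot\Sigma\eta)={\rm Re}\,(\bar\zeta\cdot T\zeta)
\geq\beta|\zeta|^2\geq\beta|\eta|^2 .
\]
The remaining integral is estimated by rescaling $\eta$, with the result
\begin{equation}\label{Schur}
|\Phi|\leq\beta^{-k-\ell/2}\,\big|\det(1-{\rm i}zH')\big|^{-1/2}.
\end{equation}
The eigenvalues of $H'$ lie in $I$. Moreover, $\Tr H'^2\leq\Tr H^2$ and
$|\Tr H-\Tr H'|\leq(\ell\Tr H^2)^{1/2}\leq(\ell+\Tr H^2)/2$. Applying
(\ref{log}) to each eigenvalue, we obtain
\begin{equation}\label{Phi}
|\Phi|\leq M\exp\big(M|\chi\cdot u|+M\chi\cdot P\chi\big),\qquad|u|^2=O(N),
\end{equation}
with a constant $M$. Here $u_i=C_{ii}$, and we have used
$\Tr H=4\sqrt a\,\chi\cdot u$ and $\Tr H^2=16a\,\chi\cdot P\chi$. For an
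extended source, we apply (\ref{log}) to each factor of the product
(\ref{cases}). This gives the same bound (\ref{Phi}) with $u_i=\Delta^2J_i$.

It remains to average (\ref{Phi}). Let $\tau$ be an independent gamma variable
with shape $c$. By (\ref{chi}), the vector $\gamma=\sqrt{\tau/c}\,\chi$ is
Gaussian, with independent components of variance $1/2c$. If $f\geq0$ is
homogeneous of degree $2n$, then
$\mathsf{E}f(\gamma)=c^{-n}(c)_n\,\mathsf{E}f(\chi)\geq\mathsf{E}f(\chi)$.
Comparing power series term by term, we find
\begin{equation}\label{mgf}
\begin{split}
\mathsf{E}\,{\rm e}^{\pm t\chi\cdot u}&\leq{\rm e}^{t^2|u|^2/4c},\\
\mathsf{E}\,{\rm e}^{t\chi\cdot P\chi}&\leq\det(1-tP/c)^{-1/2}
\leq{\rm e}^{t\Tr P/c},\qquad0\leq t\|P\|\leq c/2 .
\end{split}
\end{equation}
Since $c>N/2$, both exponents are bounded at $t=2M$. By (\ref{cond}), the
restriction on $t$ is met for all large $N$. The Schwarz inequality then bounds
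the average of (\ref{Phi}). For the finitely many other lattices it suffices to
use $|\Phi|\leq\beta^{-m}$. Thus, \emph{under the conditions (\ref{cond}), for
every compact $K\subset D$,}
\begin{equation}\label{unif}
\sup_N\,\sup_{g\in K}|R(g,J)|<\infty .
\end{equation}

Suppose now that $g_*>0$, as is the case for bounded $\|C\|$. Following the
conformal method of Ref. \cite{LZ}, we put
\begin{equation}\label{w}
g=\frac{4g_*w}{(1-w)^2},\qquad w=\frac{\sqrt{1+g/g_*}-1}{\sqrt{1+g/g_*}+1}.
\end{equation}
This maps the unit disc onto $D$. Reexpansion of (\ref{ser}) gives
$R=\sum_nb_nw^n$, where $b_0=1$ and
\begin{equation}\label{bn}
b_n=\sum_{j=1}^n\binom{n+j-1}{n-j}\frac{\av{V^j}_J}{j!\,(c)_j}(-4ag_*)^j .
\end{equation}
So $b_n$ involves only the first $n$ orders of ordinary perturbation theory.
The bound (\ref{unif}) and the Cauchy inequalities give $|b_n|\leq M_rr^{-n}$
for every $r<1$. As a result, \emph{for $|w|<r<1$ and every order $L$,}
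\begin{equation}\label{conv}
\bigg|R(g,J)-\sum_{n=0}^Lb_nw^n\bigg|\leq M_r\,\frac{(|w|/r)^{L+1}}{1-|w|/r},
\end{equation}
\emph{where $M_r$ does not depend on $N$.} Every coupling $g>0$ has $0<w<1$.
Hence the number of orders needed for a given accuracy does not grow with the
volume.

\section{Thermodynamic limit}\label{Sec.5}

We keep the assumptions (\ref{cond}), allow $g_*=0$ again, and put
$\mu:=\av{V}_J$ and $Y:=V-\mu$. The Wick theorem gives $\av{V}=3\Tr P$ and
\begin{equation}\label{var}
\av{V^2}-\av{V}^2=\sum_{ij}\big(72\,C_{ii}C_{jj}C_{ij}^2+24\,C_{ij}^4\big)
\leq96\|P\|\Tr P=O(\varepsilon N^2).
\end{equation}
For a local source, one has
\begin{equation}\label{W2}
\av{W^2}\leq{\rm const}\,\av{W}^2 .
\end{equation}
To see this, normalize each $\phi_i$ in $W$ to unit variance. The H\"older
inequality then bounds $\av{W^2}$ from above, and the Jensen inequality
$\av{W}\geq\exp\av{\ln W}$ bounds $\av{W}$ from below. Combining (\ref{hyp}),
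(\ref{var}) and (\ref{W2}) by the Schwarz inequality, we get
$\mu=3\Tr P+O(\varepsilon^{1/2}N)$ and, for each $j$,
\begin{equation}\label{mom}
\av{|Y|^j}_J=O\big(\varepsilon^{j/2}N^j\big).
\end{equation}
For an extended source, $\mu=\Delta^4\sum_iJ_i(J_i+2)$ and
$\varepsilon=\Delta^4/N$. Then $Y$ is a sum of $N$ independent centered
variables with bounded moments, so (\ref{mom}) holds as well. In both cases
$\mu/c$ is bounded.

Let us expand the integrand of (\ref{Bes}) about $V=\mu$ and denote the
truncated sum by
\begin{equation}\label{Rp}
R_p(g,J):=\sum_{j=0}^{2p-1}\frac{(-ag)^j\av{Y^j}_J}{j!\,(c)_j}\,
\Psi_{c+j}(-ag\mu).
\end{equation}
Because $|\Psi_{c+2p}|\leq1$ on the negative axis, the Taylor formula gives
\begin{equation}\label{real}
|R-R_p|\leq\frac{(ag)^{2p}\av{Y^{2p}}_J}{(2p)!\,(c)_{2p}}\qquad
\text{for all }N\text{ and all }g\geq0 .
\end{equation}
By (\ref{mom}), this is $O(\varepsilon^p)$ on the segment $1\leq g\leq2$.

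To pass to complex couplings, take a bounded domain $D'$ that contains $K$ and
this segment and has its closure in $D$. According to (\ref{Psi}) and
(\ref{mom}), the $j$th term of (\ref{Rp}) is $O(\varepsilon^{j/2})$ in $D'$.
Together with (\ref{unif}), this shows that each difference $R-R_{p'}$ is
bounded in $D'$. The two-constants theorem then gives
$R-R_{p'}=O(\varepsilon^{\theta p'})$ on $K$, where $\theta$ does not depend on
$p'$. We choose $p'\geq\max(p,p/\theta)$ and note that
$R_{p'}-R_p=O(\varepsilon^p)$. Thus, \emph{for every $p\geq1$, uniformly on
compact subsets of $D$,}
\begin{equation}\label{asym}
R(g,J)=R_p(g,J)+O(\varepsilon^p).
\end{equation}
At $p=1$, Eq. (\ref{Psi2}) reduces this to
\begin{equation}\label{lim}
R(g,J)=\exp(-ag\mu/c)+O(\varepsilon+N^{-1}).
\end{equation}
Consequently, for local sources with $\Tr P/N\to\kappa$, and for a uniform
source $J_i=J$ at $C=\Delta^2\mathbf{1}$, we have respectively
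\begin{equation}\label{lim2}
R\to\exp\Big(-\frac{6\kappa g}{1-q}\Big),\qquad
R\to\exp\Big(-\frac{2(J+2)\Delta^4g}{1-q}\Big).
\end{equation}
Eq. (\ref{lim}) also shows that $R$ is bounded away from zero on $K$ at large
$N$. Therefore, for each $r<1$ and all large $N$, estimates of the form
(\ref{conv}) hold for $\ln R$ and for the ratios $R(g,J)/R(g,1)$ as well.

The condition $\varepsilon\to0$ cannot be dropped. Let $C$ be translation
invariant with a fixed value of $C_{ii}$. Then
$\varepsilon=N^{-1}\sum_jC_{ij}^2$, so the condition expresses the absence of
long-range order. Suppose that $R(g,1)$ tends to an exponential function of
$g\geq0$. All moments of $V/c$ are bounded, so (\ref{Bes}) and (\ref{Psi2})
imply that $\av{\exp(-agV/c)}$ has the same limit. Hence $V/c$ tends to a
constant in probability, and its variance tends to zero. By (\ref{var}), the
variance of $V$ is at least $72C_{ii}^2\varepsilon N^2$. This forces
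$\varepsilon\to0$.

The limit is also insensitive to higher anharmonic terms. Let $0\leq q<1$,
which includes the range considered in Ref. \cite{OS}, and let $\|C\|$ be
bounded. Replace $gV$ by $\sum_iU(\phi_i)$, where $U\geq0$ is continuous and
$U(x)=gx^4+O(x^6)$ near zero. Both actions are at least $S_0$, and the
amplitudes are bounded when $S_0\leq a$. So the two weights differ by at most
${\rm const}\,[1-S_0/a]_+^{a-1}\sum_i\phi_i^6$. According to (\ref{rad}), the
change of $R$ is at most
\[
{\rm const}\,\frac{a^2}{c(c+1)}\sum_i\av{\phi_i^6}_J=O(N^{-1}).
\]
Thus the limits (\ref{lim2}) hold for every such potential.

Finally, we turn to the massless field. Let $C^{-1}$ be minus the lattice
Laplacian on a cube in $\mathbb{Z}^d$, $d\geq3$, with zero boundary values.
Denote by $G$ the Green function of the infinite lattice. One has
\[
0\leq C_{ij}\leq G(i-j)\leq{\rm const}\,(1+|i-j|)^{2-d},
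\]
and $C_{ii}\to G(0)$ far from the boundary \cite{LL}. Hence $\kappa=G(0)^2$.
The row sums show that $\|P\|$ is $O(N^{1/3})$, $O(\ln N)$ and $O(1)$ for
$d=3$, $d=4$ and $d\geq5$, respectively. So (\ref{cond}) is satisfied.

For $d\geq4$, the lattice Sobolev inequality
$\|\phi\|_4\leq\|\phi\|_{2d/(d-2)}\leq{\rm const}\,\|\nabla\phi\|_2$ gives
$g_*>0$. At $d=4$ the lattice spacing scales out of the action, so the limit
$N\to\infty$ is also the removal of the cutoff in a fixed box. Therefore,
\emph{for the massless four-dimensional field, the series (\ref{ser}) converges
in a disc independent of the cutoff, and $R$ tends to $\exp[-6G(0)^2g/(1-q)]$
at fixed bare coupling, without counterterms.}

\section{Deformed correlators}\label{Sec.6}

According to (\ref{Jack}), every Jackson correlator is a finite linear
combination of ratios $\mathcal{Z}(g,J)/\mathcal{Z}(g,1)$ with local sources.
We find these ratios for a massive field, that is, for bounded $\|C\|$. Eqs.
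(\ref{asym}) at $p=2$, (\ref{mom}) and (\ref{Psi2}) give
\begin{equation}\label{R2}
R(g,J)={\rm e}^{-y}\bigg[1-\frac{y^2}{2c}+\frac{a^2g^2\av{Y^2}_J}{2c^2}
+O(N^{-3/2})\bigg],\qquad y\equiv\frac{ag\mu}c .
\end{equation}

To compare different sources, let $\bar V$ be the Gaussian average of $V$ over
the component $\eta\in\mathcal{L}$. It is independent of $W$, so it has the
same distribution under $\av{\cdot}$ and $\av{\cdot}_J$. Let $e^\nu$ be an
orthonormal basis of $\mathcal{L}$. The Poincar\'e inequality yields
\[
\av{(V-\bar V)^2}\leq16\sum_\nu\av{\Big(\sum_i\phi_i^3\,(C^{1/2}e^\nu)_i\Big)^2}
\leq240\,\ell\,\|C\|^4 ,
\]
because the matrix $\av{\phi_i^3\phi_j^3}=9C_{ii}C_{ij}C_{jj}+6C_{ij}^3$ has
norm at most $15\|C\|^3$. By (\ref{hyp}) and (\ref{W2}), $\av{(V-\bar V)^2}_J$
is bounded too. Consequently, the shift
\[
\delta:=\av{V}_J-\av{V}=\av{V-\bar V}_J
\]
is $O(1)$. Under either average, the standard deviation of $V$ differs by
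$O(1)$ from that of $\bar V$, which is $O(N^{1/2})$. The two variances of $V$
thus differ by $O(N^{1/2})$.

Hence the brackets in (\ref{R2}) for the sources $J$ and $1$ agree up to
$O(N^{-3/2})$, and only the change of $y$ matters. Together with (\ref{free}),
this gives, \emph{uniformly on compact subsets of $D$,}
\begin{equation}\label{corr}
\frac{\mathcal{Z}(g,J)}{\mathcal{Z}(g,1)}=\frac{a^k\,\Gamma(c_0)}{\Gamma(c_0+k)}\av{W}
\bigg[1-\frac{ag}{c_0}\Big(\delta-\frac{3k\Tr P}{c_0}\Big)+O(N^{-3/2})\bigg].
\end{equation}
The leading effect of the interaction is exactly linear in $g$, although $g$ is
not assumed to be small.

At $C=\Delta^2\mathbf{1}$ one has $\delta=\Delta^4\sum_i(J_i-1)(J_i+3)$, and
(\ref{corr}) becomes
\begin{equation}\label{corr2}
\begin{split}
\frac{\mathcal{Z}(g,J)}{\mathcal{Z}(g,1)}={}&\frac{\Gamma(c_0)}{\Gamma(c_0+k)}
\prod_i\frac{\Gamma(J_i/2)}{\sqrt\pi}\big(2a\Delta^2\big)^{(J_i-1)/2}\\
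&\times\bigg[1-\frac{2ag\Delta^4}N\sum_iJ_i(J_i-1)+O(N^{-3/2})\bigg].
\end{split}
\end{equation}
In particular, the order parameter $\mathcal{S}$ of Ref. \cite{OS}, which is
the first Jackson moment, equals
\begin{equation}\label{OP}
\mathcal{S}=-\frac1{\lambda-1}\bigg\{1-\frac{\Gamma(\lambda/2)}{\sqrt\pi}
\Big[\frac{4\Delta^2}{(1-q)N}\Big]^{(\lambda-1)/2}\big[1+O(N^{-1})\big]\bigg\}.
\end{equation}
Likewise, the second moment tends to $(\lambda-1)^{-2}$. These results hold for
each $\lambda>1$ and $q<1$, including the pairs linked by the self-similarity
condition of Ref. \cite{OS}. At $N\to\infty$, the order parameter is thus
$-1/(\lambda-1)$ at every deformation. The threshold $\lambda=6.39$ reported in
that work comes from the mean field factorization and is not a property of the
functional (\ref{Z}).

\section{Concluding remarks}\label{Sec.7}

We have extended the Mellin--Jackson field theory from the harmonic
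approximation to the quartic interaction at any coupling. The perturbation
series (\ref{ser}) has the exact radius (\ref{gc}). The duality (\ref{dual})
gives the bound (\ref{unif}) in the whole cut plane and, for $g_*>0$, the
expansion (\ref{conv}), which converges at a rate independent of the volume.
The same bound yields the finite-size expansion (\ref{asym}) to all orders, the
limits (\ref{lim2}), and the correlators (\ref{corr}).

The uniformity in the volume has a simple origin. At fixed $q<1$ the total
action is bounded, so each amplitude is of order $N^{-1/2}$, as in the
classical Gaussian limit of a high-dimensional sphere \cite{DF}. The effective
coupling in (\ref{ser}) is then $ag/c\sim g/N$. For a massive field, the
interaction multiplies the partition function by a finite factor and changes
the moments (\ref{corr}) only at relative order $1/N$. For this reason, our
results say nothing about the thermodynamic limit of the Gibbs $\phi^4$ model.
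The scalings $g\propto N$ and $1-q\propto1/N$, in which the effective coupling
stays finite, are not covered by our uniform estimates, although the identities
of Section \ref{Sec.3} remain valid there.

\end{document}
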